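\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Cb}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Db}{\mathbb D}
\newcommand{\Ob}{\mathbb O}
\newcommand{\Sd}{\mathbb S}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ninf}[1]{\lVert #1\rVert_\infty}
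\newcommand{\nhs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\newcommand{\nq}[1]{\lVert #1\rVert_{L^q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the local law for random Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-1.5cm}

\begin{abstract}
Let $X$ be a large rectangular matrix with independent, centered entries and a general
variance profile. Alt, Erd\H{o}s and Kr\"uger established optimal entrywise and averaged
local laws for $XX^*$ in the bulk and away from the spectrum. We give a short proof of their
theorem under the same hypotheses. Stability of the Dyson equation follows from writing one
quadratic form in two ways, without spectral gap estimates or the Rotation-Inversion lemma.
Fluctuation averaging follows from a rank-one resolvent identity and a dyadic martingale
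argument from learning theory, without expanding high moments. The only results we quote are
the solvability of the Dyson equation and Burkholder's inequality.
\end{abstract}

\noindent\emph{Keywords:} Local law, general variance profile, numerical range,
fluctuation averaging\\
\textbf{AMS Subject Classification:} 60B20, 15B52

\section{Introduction}

Marchenko and Pastur \cite{MP} determined the limiting eigenvalue distribution of $XX^*$ for a
$p\times n$ matrix $X$ with i.i.d.\ centered entries. If the variances
$s_{ik}=\E\abs{x_{ik}}^2$ depend on both indices, as they do in models of multi-antenna
channels, then $XX^*$ is called a \emph{random Gram matrix}. Its eigenvalue density is no
longer explicit. It is encoded in the solution $m(\zeta)\in\Cb^p$ of the \emph{Dyson equation}
\begin{equation}\label{eq:dyson}
 -\frac1{m(\zeta)}=\zeta-S\,\frac1{1+S^tm(\zeta)},\qquad
 \zeta\in\Hb:=\{\zeta\in\Cb:\Im\zeta>0\},
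\end{equation}
where $S=(s_{ik})$. For fixed $\zeta$, Girko \cite{Girko} and Hachem, Loubaton and Najim
\cite{HLN} showed that $m(\zeta)$ describes the resolvent $(XX^*-\zeta)^{-1}$. A \emph{local
law} extends this description to $\Im\zeta\gg1/p$, the scale of the eigenvalue spacing. For
equal variances we refer to \cite{PY,BEKYY}. For general $S$, the optimal local law is the main
result of Alt, Erd\H{o}s and Kr\"uger \cite[Theorem~2.2]{AEK}. The purpose of this paper is to
prove that theorem by a short and elementary argument.

We first review the existing proofs. They have two difficult steps. The first is deterministic:
the linearization of the Dyson equation has to be inverted uniformly in the dimension. Ajanki,
Erd\H{o}s and Kr\"uger \cite{QVE,CPAM} do this for primitive variance matrices by estimating the
Perron--Frobenius eigenvector and the spectral gap of an auxiliary matrix $F$. For Gram matrices
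$F$ is bipartite and has two critical eigenvectors. These are handled in \cite{AEK} by the
Rotation-Inversion lemma, whose proof distinguishes five regimes. Alt \cite{Alt} builds on the
same tools to reach edges and cusps under an extra condition on $S$. Recently, Huang, Su and Xu
\cite{HSX} treated non-symmetric and periodic equations by combining Perron--Frobenius theory
with an analysis of resonances on the support graph.

The second step is probabilistic. The optimal averaged bound requires a cancellation among the
errors in the Schur complement formula, known as \emph{fluctuation averaging}. It was found in
\cite{EYY}, streamlined in \cite{EKYY,BGK}, and enters \cite{AEK} through \cite{Wtype}. These
proofs expand an arbitrarily high moment by repeated use of resolvent identities; see
\cite{FMPW} for a recent development of such expansions. Other routes to averaged laws use
cumulant expansions \cite{HKR}, or a characteristic flow followed by a comparison argument
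\cite{ER}. Averages of centered quadratic forms in leave-one-out resolvents are also studied
in \cite{SD}.

We replace both steps. In the deterministic step we take the linearization in its complex
symmetric form $B$. The real part of $b^*Bb$ then dominates a weighted sum of the squares
$\abs{b_x+b_y}^2$. By the Dyson equation, the same squares are all that separates $b^*Bb$ from a
diagonal form which stays away from zero. Hence the numerical range of $B$ avoids the origin
(Lemma~\ref{lem:range}). No eigenvector or spectral gap enters, and the bipartite structure
plays no role.

In the probabilistic step we use that deleting a second row of $X$ changes a leave-one-out
resolvent by a matrix of rank one. This first-order information already implies fluctuation
averaging, by a moment inequality of Bousquet, Klochkov and Zhivotovskiy \cite[Theorem~4]{BKZ}
from the theory of stable learning algorithms, which builds on Feldman and Vondr\'ak \cite{FV}.
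We need it under $L^q$ hypotheses (Lemma~\ref{lem:bkz}; compare \cite{YL}) and include the
proof, which is the dyadic argument of \cite{BKZ}. For bounded differences its logarithmic
factor was recently removed \cite{NN}, but that factor is harmless here.

To our knowledge, Lemma~\ref{lem:range} and this use of \cite{BKZ} are new. The surrounding
framework is not. The symmetrization is Girko's. The a priori bounds in Lemma~\ref{lem:size}
and the passage from stability to H\"older continuity follow \cite{QVE,CPAM,AEK}. The continuity
argument and the exclusion of outliers follow the usual scheme \cite{EKYY,BGK}. All of these
steps are proved below.

\paragraph{Notation}
Products, quotients, absolute values and inequalities of vectors are meant entry by entry, and
$1$ also stands for the constant vector and the identity matrix. We write $\norm\cdot$ for the
unnormalized Euclidean norm, $\ninf\cdot$ for the maximum norm, and use the same symbols for the
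induced operator norms. The Hilbert--Schmidt norm is $\nhs\cdot$, the standard basis vectors
are $e_x$, and $\nq Y=(\E\abs Y^q)^{1/q}$.

\section{Main results}

Throughout, $X=(x_{ik})$ is a real or complex $p\times n$ matrix whose entries are independent
and have mean zero. We put $s_{ik}=\E\abs{x_{ik}}^2$ and $N=p+n$, and we work under the
hypotheses of \cite{AEK}.

\medskip
\noindent\textbf{Assumptions.} For some $L_1,L_2\in\N$ and positive constants
$s_*,\psi_1,\psi_2,r_1,r_2,(\mu_\ell)_{\ell\in\N}$:
\begin{enumerate}[(A)]
\item $s_{ik}\le s_*/N$ for all $i,k$.
\item Every entry of $(SS^t)^{L_1}$ is at least $\psi_1/N$, and every entry of
$(S^tS)^{L_2}$ is at least $\psi_2/N$.
\item $\E\abs{x_{ik}}^\ell\le\mu_\ell\, s_{ik}^{\ell/2}$ for all $i,k$ and $\ell\in\N$.
\item $r_1\le p/n\le r_2$.
\end{enumerate}
These constants are the \emph{model parameters}.

The function $m$ is defined by the following existence theorem \cite[Theorem~2.4]{HLN}; see
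also \cite[Theorem~2.1]{QVE}. There are unique probability measures $\nu_1,\dots,\nu_N$ on
$[0,\infty)$ whose Stieltjes transforms $m_x(\zeta)=\int(t-\zeta)^{-1}\nu_x(\dd t)$, grouped as
$m=(m_1,\dots,m_p)$ and $\widetilde m=(m_{p+1},\dots,m_N)$, satisfy
\begin{equation}\label{eq:system}
 -\frac1m=\zeta(1+S\widetilde m),\qquad -\frac1{\widetilde m}=\zeta(1+S^tm),
 \qquad\zeta\in\Hb.
\end{equation}
Eliminating $\widetilde m$ gives \eqref{eq:dyson}, so $m$ is the solution considered in
\cite{AEK}. Set
\[
 \nu:=\frac1p\sum_{i=1}^p\nu_i,\qquad \rho(\zeta):=\frac1{\pi p}\sum_{i=1}^p\Im m_i(\zeta).
\]
The first theorem provides the density that is used to define the bulk.

\begin{thm}[Regularity of the density]\label{thm:density}
Assume (A), (B) and (D). Then $\rho$ extends continuously to $\overline\Hb\setminus\{0\}$, and
on $\R\setminus\{0\}$ the measure $\nu$ has Lebesgue density $\rho$. For every $\kappa>0$ there
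is a constant $C$, depending only on $\kappa$ and the model parameters, such that
\begin{equation}\label{eq:holder}
 \abs{\rho(\zeta)-\rho(\zeta')}\le C\abs{\zeta-\zeta'}^{1/3}
 \qquad\text{whenever }\kappa\le\abs\zeta,\abs{\zeta'}\le1/\kappa.
\end{equation}
\end{thm}

In \cite{AEK} the density is called $\pi$ and is shown to be H\"older continuous with a smaller
exponent. The exponent $1/3$ is obtained in \cite{Alt} under a further condition which makes $m$
bounded away from $\zeta=0$.

We put $\rho(0):=0$ and define
\[
 R(\zeta):=(XX^*-\zeta)^{-1},\qquad \Db_\delta:=\{\zeta\in\Hb:\delta\le\abs\zeta\le10s_*\}.
\]

\begin{thm}[Local law for Gram matrices, {\cite[Theorem~2.2]{AEK}}]\label{thm:main}
Assume (A)--(D), fix $\delta,\eps_*>0$ and $\gamma\in(0,1)$, and let
\begin{align*}
 \Db_{\mathrm{bulk}}&:=\{\zeta\in\Db_\delta:\Im\zeta\ge p^{-1+\gamma},\
 \rho(\Re\zeta)\ge\eps_*\},\\
 \Db_{\mathrm{out}}&:=\{\zeta\in\Db_\delta:\dist(\zeta,\supp\nu)\ge\eps_*\}.
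\end{align*}
For all $\eps,D>0$ there is a constant $C_{\eps,D}$ such that, for all $p\in\N$ and all
deterministic $w\in\Cb^p$ with $\ninf w\le1$, the following holds with probability at least
$1-C_{\eps,D}\,p^{-D}$. For every $\zeta\in\Db_{\mathrm{bulk}}$,
\begin{equation}\label{eq:bulk}
 \max_{i,j}\abs{R_{ij}(\zeta)-m_i(\zeta)\delta_{ij}}<\frac{p^\eps}{\sqrt{p\Im\zeta}},\qquad
 \Big|\frac1p\sum_{i=1}^pw_i\big(R_{ii}(\zeta)-m_i(\zeta)\big)\Big|<\frac{p^\eps}{p\Im\zeta},
\end{equation}
and for every $\zeta\in\Db_{\mathrm{out}}$,
\begin{equation}\label{eq:out}
 \max_{i,j}\abs{R_{ij}(\zeta)-m_i(\zeta)\delta_{ij}}<\frac{p^\eps}{\sqrt p},\qquad
 \Big|\frac1p\sum_{i=1}^pw_i\big(R_{ii}(\zeta)-m_i(\zeta)\big)\Big|<\frac{p^\eps}{p}.
\end{equation}
The constant depends only on $\eps,D,\delta,\eps_*,\gamma$ and the model parameters.
\end{thm}

There is no lower bound on $\Im\zeta$ in \eqref{eq:out}. Under stronger assumptions on $S$ and
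$p/n$, \cite{AEK} supplements this theorem with separate results near $\zeta=0$. We do not
treat those supplements.

\section{Quadratic vector equation}

From now on $s_*=1$. Indeed, dividing $X$ by $\sqrt{s_*}$ changes the quantities in
Theorems~\ref{thm:density} and \ref{thm:main} by constant factors, which are absorbed by
adjusting $\kappa,\delta,\eps_*,\gamma$ and $\eps$. We fix $\kappa\in(0,1/25]$ and work in the
half annulus
\[
 \Ab:=\{\zeta\in\Hb:\kappa\le\abs\zeta\le1/\kappa\}.
\]
The implicit constants in $\lesssim$, $\gtrsim$ and $\sim$ depend only on $\kappa$ and the model
parameters. We always write $z=\sqrt\zeta\in\Hb$ and $\eta=\Im z$. Thus $\abs z\sim1$ and
$\Im\zeta=2\eta\Re z\le2\eta\abs z$.

\subsection{Self-consistent equation for the resolvent}

Define the $N\times N$ matrices
\[
 H:=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad
 \Sf=(\sigma_{xy}):=\begin{pmatrix}0&S\\S^t&0\end{pmatrix},\qquad G:=(H-z)^{-1},
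\]
and the vector $M\in\Cb^N$ with entries $M_x:=z\,m_x(\zeta)$. The upper left block of $G$ is
$zR(\zeta)$, so
\begin{equation}\label{eq:transfer}
 R_{ij}-m_i\delta_{ij}=z^{-1}(G_{ij}-M_i\delta_{ij}),\qquad i,j\le p.
\end{equation}
Since $0\le\sigma_{xy}\le1/N$, every $u\in\Cb^N$ satisfies
\begin{equation}\label{eq:smoothing}
 \ninf{\Sf u}\le N^{-1/2}\norm u\le\ninf u.
\end{equation}
In terms of $M$, the system \eqref{eq:system} is the \emph{quadratic vector equation}
\begin{equation}\label{eq:qve}
 -\frac1M=z+\Sf M,
\end{equation}
and the integral representation of $m_x$ gives
\begin{equation}\label{eq:ImM}
 \Im M_x=\eta\int\frac{t+\abs\zeta}{\abs{t-\zeta}^2}\,\nu_x(\dd t)
 \ge\frac{\abs z}2\Im m_x>0.
\end{equation}

Let $G^{(x)}$ be the resolvent at $z$ of $H$ with row and column $x$ deleted, padded with zeros
to size $N\times N$. Define $G^{(xy)}$ in the same way by deleting two indices. The column
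$h_x:=He_x$ is independent of $G^{(x)}$. As $H_{xx}=0$, Schur's complement formula gives, for
$y\ne x$,
\begin{equation}\label{eq:schur}
 -\frac1{G_{xx}}=z+h_x^*G^{(x)}h_x,\qquad G_{xy}=-G_{xx}\,h_x^*G^{(x)}e_y,\qquad
 G-G^{(x)}=\frac{Ge_xe_x^*G}{G_{xx}}.
\end{equation}
Together with the Ward identity $\norm{Ge_x}^2=\norm{G^*e_x}^2=\Im G_{xx}/\eta$, the last
formula yields
\begin{equation}\label{eq:rankone}
 \sum_y\abs{G_{yy}-G^{(x)}_{yy}}\le\nhs{G-G^{(x)}}
 =\frac{\norm{Ge_x}^2}{\abs{G_{xx}}}\le\frac1\eta,
\end{equation}
where the first step is the Cauchy--Schwarz inequality for the diagonal of a rank-one matrix.
The same holds for any minor of $H$ in place of $H$.

For an $N\times N$ matrix $K$ put
\[
 Q_x(K):=h_x^*Kh_x-\sum_y\sigma_{xy}K_{yy},\qquad\text{and let}\qquad Z_x:=Q_x(G^{(x)}).
\]
By \eqref{eq:schur} and \eqref{eq:rankone}, the vector $g:=(G_{xx})_x$ satisfies
\begin{equation}\label{eq:perturbed}
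 -\frac1g=z+\Sf g+d,\qquad\text{with}\qquad
 \abs{d_x-Z_x}\le\frac{\norm{Ge_x}^2}{N\abs{G_{xx}}}\le\frac1{N\eta}.
\end{equation}
Introduce the symmetric matrices
\[
 A_{xy}:=M_x\sigma_{xy}M_y,\qquad F_{xy}:=\abs{A_{xy}},\qquad B:=1-A.
\]
Subtracting \eqref{eq:qve} from \eqref{eq:perturbed}, we find that $v:=g-M$ solves
\begin{equation}\label{eq:v}
 v=gM(\Sf v+d),\qquad\text{or equivalently}\qquad B\,\frac vM=Md+v\,(\Sf v+d).
\end{equation}
The rest of this section shows that $B$ has a bounded inverse.

\subsection{Bounds on the solution}

Write $M=\abs M\mathrm e^{\ii\theta}$ with $\theta\in(0,\pi)^N$ and put $f:=\sin\theta$. The
imaginary part of \eqref{eq:qve}, multiplied by $\abs M$, reads
\begin{equation}\label{eq:f}
 f=\abs M\,(\eta+\Sf\Im M)=\eta\abs M+Ff.
\end{equation}
The matrix with entries $F_{xy}f_y/f_x$ is nonnegative and similar to the real symmetric matrix
$F$. Its largest row sum therefore bounds $\norm F$, and \eqref{eq:f} gives
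\begin{equation}\label{eq:normF}
 \norm F\le1-\min_x\frac{\eta\abs{M_x}^2}{\Im M_x}\le1.
\end{equation}

\begin{lem}\label{lem:size}
For all $\zeta\in\Ab$ we have, with $\rho=\rho(\zeta)$,
\[
 \norm M\lesssim\sqrt N,\qquad\rho\lesssim1,\qquad 1\lesssim\abs M\lesssim\rho^{-1},\qquad
 \Im M\gtrsim\rho,\qquad f\gtrsim\eta+\rho.
\]
\end{lem}

\begin{proof}
By \eqref{eq:qve}, $\abs z\abs M\le1+F1$. Hence $\norm M\le2\sqrt N/\abs z$ by
\eqref{eq:normF}, and $\rho\lesssim1$ follows from (D). Next, \eqref{eq:qve} and
\eqref{eq:smoothing} give $1/\abs M\le\abs z+2/\abs z\lesssim1$.

Now \eqref{eq:f} implies $\Im M\gtrsim\Sf\Im M$. Iterating this $2L_1$ times and using (B), (D)
and \eqref{eq:ImM}, we obtain
\[
 \Im M_i\gtrsim\frac1N\sum_{j\le p}\Im M_j\gtrsim\rho,\qquad i\le p.
\]
Since $\Sf1\le1$, we have $\Sf1\ge\Sf^l1$ for all $l\ge1$, so (B) and (D) give $\Sf1\gtrsim1$.
One more application of $\Im M\gtrsim\Sf\Im M$ thus shows $\Im M_x\gtrsim\rho$ for $x>p$ as
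well. Inserting this into \eqref{eq:f} yields $1\ge f\gtrsim(\eta+\rho)\abs M$, which proves the
two remaining bounds.
\end{proof}

\subsection{Stability and continuity}

The next lemma replaces the spectral analysis of $F$ and the Rotation-Inversion lemma
of \cite{AEK}.

\begin{lem}[Numerical range]\label{lem:range}
For all $\zeta\in\Ab$ and $b\in\Cb^N$ we have
\[
 \abs{b^*Bb}\gtrsim\rho(\zeta)^2\norm b^2.
\]
In particular, $\norm{B^{-1}}\lesssim\rho(\zeta)^{-2}$.
\end{lem}

\begin{proof}
We compare $b^*Bb$ in two ways with the nonnegative form
\[
 \mathcal E(b):=\frac12\sum_{x,y}f_xF_{xy}f_y\abs{b_x+b_y}^2
 =\sum_xf_x(Ff)_x\abs{b_x}^2+(fb)^*F(fb).
\]
First, $A$ is symmetric, so its Hermitian part has the entries
$\Re A_{xy}=F_{xy}(\cos\theta_x\cos\theta_y-f_xf_y)$. Using $\norm F\le1$ and then $Ff\le f$,
we get
\begin{equation}\label{eq:first}
\begin{split}
 \Re b^*Bb&=\norm b^2-(b\cos\theta)^*F(b\cos\theta)+(fb)^*F(fb)\\
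 &\ge\norm{fb}^2+(fb)^*F(fb)\ge\mathcal E(b).
\end{split}
\end{equation}
Second, \eqref{eq:qve} says that $1=-zM_x-\sum_yA_{xy}$ for every $x$. We insert this into the
first sum in $b^*Bb=\sum_x\abs{b_x}^2-\sum_{x,y}A_{xy}\bar b_xb_y$ and symmetrize in $x$ and
$y$. The result is
\begin{equation}\label{eq:second}
 b^*Bb=-z\sum_xM_x\abs{b_x}^2-\frac12\sum_{x,y}A_{xy}\abs{b_x+b_y}^2.
\end{equation}
Since $\abs\sin$ is subadditive and $f\gtrsim\eta+\rho$, we have
\[
 \Big|\Im\frac{A_{xy}}z\Big|=\frac{F_{xy}}{\abs z}\,\abs{\sin(\theta_x+\theta_y-\arg z)}
 \le\frac{F_{xy}}{\abs z}\Big(f_x+f_y+\frac\eta{\abs z}\Big)\lesssim\frac{f_xF_{xy}f_y}\rho.
\]
Divide \eqref{eq:second} by $z$ and take imaginary parts. By Lemma~\ref{lem:size} and
\eqref{eq:first},
\[
 \rho\norm b^2\lesssim\sum_x\Im M_x\,\abs{b_x}^2
 \lesssim\abs{b^*Bb}+\frac{\mathcal E(b)}\rho\lesssim\frac{\abs{b^*Bb}}\rho.\qedhere
\]
\end{proof}

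\begin{proof}[Proof of Theorem~\ref{thm:density}]
Differentiating \eqref{eq:qve} gives $B(\partial_zM/M)=M$. By Lemmas~\ref{lem:size} and
\ref{lem:range},
\[
 \sum_x\abs{\partial_zM_x}\le\norm M\norm{B^{-1}M}\lesssim N\rho^{-2}.
\]
Since $m_i=M_i/z$ and $\sum_x\abs{M_x}\lesssim N\lesssim N\rho^{-2}$, it follows that
$\abs{\nabla\rho}\lesssim\rho^{-2}$ on $\Ab$. Any two points of $\Ab$ are joined within $\Ab$ by
a path of length comparable to their distance. Hence $\rho^3$ is Lipschitz continuous on $\Ab$,
with a constant $\lesssim1$. This gives \eqref{eq:holder} and, as $\kappa$ can be taken
arbitrarily small, the continuous extension. The Stieltjes inversion formula identifies the
boundary values of $\rho$ with the density of $\nu$ on $\R\setminus\{0\}$.
\end{proof}

Put $\Sigma:=\supp\nu\cup\{0\}$. Both regimes of Theorem~\ref{thm:main} will be treated at once
on the domain
\[
 \Sd:=\big\{\zeta\in\Ab:\ \abs{\Re\zeta}\le11,\ \Im\zeta\le20,\
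 \max\{\rho(\Re\zeta),\dist(\zeta,\Sigma)\}\ge\kappa\big\}.
\]
With each of its points $\zeta$, this set contains the vertical segment from $\zeta$ to
$\Re\zeta+20\ii$.

\begin{pro}[Stability]\label{pro:stability}
For all $\zeta\in\Sd$ we have $\abs M\sim1$ and $\ninf{B^{-1}}\lesssim1$. If
$\dist(\zeta,\Sigma)\ge\kappa$, then also $\Im M\lesssim\eta$.
\end{pro}

\begin{proof}
By \eqref{eq:holder}, applied with $\kappa/2$, there is $c\in(0,\kappa/2]$ with $c\sim1$ such
that $\abs{\rho(\zeta)-\rho(\Re\zeta)}\le\kappa/2$ for $\zeta\in\Ab$ with $\Im\zeta\le c$. Hence
every $\zeta\in\Sd$ satisfies $\rho(\zeta)\ge\kappa/2$ or $\dist(\zeta,\Sigma)\ge c$. In the
first case, Lemmas~\ref{lem:size} and \ref{lem:range} give $\abs M\sim1$ and
$\norm{B^{-1}}\lesssim1$.

For the second case, multiply the two equations in \eqref{eq:system} by $m$ and $\widetilde m$,
respectively, sum over the entries and subtract. This gives
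$\sum_{x>p}m_x=\sum_{i\le p}m_i-(n-p)/\zeta$, that is,
$\sum_{x>p}\nu_x=p\nu+(n-p)\delta_0$. Thus all $\nu_x$ are supported in $\Sigma$. If
$\dist(\zeta,\Sigma)\ge c$, then $\abs M\lesssim1$, and $\Im M\lesssim\eta$ by \eqref{eq:ImM}.
As $\abs M\gtrsim1$, the bound \eqref{eq:normF} shows that $1-\norm F\gtrsim1$. Since
$\norm A=\norm F$, we again have $\norm{B^{-1}}\lesssim1$.

In both cases, the identity $B^{-1}=1+AB^{-1}$ and \eqref{eq:smoothing} yield
$\ninf{B^{-1}}\le1+\ninf M^2\norm{B^{-1}}\lesssim1$.
\end{proof}

\section{Local laws}

For $\gamma\in(0,1)$ let $\Sd_\gamma:=\{\zeta\in\Sd:\Im\zeta\ge N^{-1+\gamma}\}$. An event holds
\emph{with overwhelming probability} if, for every $D>0$, its probability is at least
$1-N^{-D}$ for $N\ge N_0$. For nonnegative random variables we write $Y\prec Y'$ if, for every
$\eps>0$, we have $Y\le N^\eps Y'$ with overwhelming probability. The threshold $N_0$ may depend
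only on $\eps,D,\kappa,\gamma$ and the model parameters. In particular, all such statements are
uniform in $\zeta$, in $w$ and in the matrix indices.

By the union bound, $\prec$ is compatible with sums and products, and with maxima over
polynomially many indices. If $\phi$ is deterministic, then
\begin{equation}\label{eq:markov}
 \nq Y\le C_{q,\eps}N^\eps\phi\quad\text{for all }q\ge2,\ \eps>0
 \qquad\Longrightarrow\qquad\abs Y\prec\phi
\end{equation}
by Markov's inequality. The converse holds if $\abs Y\lesssim N^C$ and $\phi\gtrsim N^{-C}$ for a
fixed $C$, as one sees by splitting the expectation at $\abs Y=N^\eps\phi$.

\subsection{Moment inequalities}

We use two moment bounds, both proved in the appendix. The first is standard. In both,
$q\ge2$.

\begin{lem}[Linear and quadratic forms]\label{lem:forms}
For deterministic $a\in\Cb^N$ and $K\in\Cb^{N\times N}$,
\[
 \nq{h_x^*a}\le C_qN^{-1/2}\norm a,\qquad\nq{Q_x(K)}\le C_qN^{-1}\nhs K,
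\]
where $C_q$ depends only on $q$ and the model parameters.
\end{lem}

\begin{lem}[Averaging inequality, after \cite{BKZ}]\label{lem:bkz}
Let $\xi_1,\dots,\xi_k$ be independent random vectors, and let $\E_j$ denote integration over
$\xi_j$ alone. Let $Y_1,\dots,Y_k$ be complex functions of $\xi_1,\dots,\xi_k$ such that
\[
 \E_iY_i=0,\qquad\nq{Y_i}\le\alpha,\qquad\nq{(1-\E_j)Y_i}\le\beta
\]
for all $i$ and all $j\ne i$. Then, with a constant depending only on $q$,
\[
 \Big\lVert\sum_{i=1}^kY_i\Big\rVert_{L^q}\le C_q\big(\alpha\sqrt k+\beta\,k\log k\big).
\]
\end{lem}

\subsection{Local law for $H$}

The error and its random control parameter are
\[
 \Lambda:=\max_{x,y}\abs{G_{xy}-M_x\delta_{xy}},\qquad
 \Psi:=\max_x\frac{\norm{Ge_x}}{\sqrt N}=\max_x\sqrt{\frac{\Im G_{xx}}{N\eta}}.
\]

\begin{pro}[Entrywise law]\label{pro:entry}
On $\Sd_\gamma$ we have $\Lambda+\ninf d\prec\Psi\prec(N\Im\zeta)^{-1/2}$.
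\end{pro}

\begin{proof}
Lemma~\ref{lem:forms} and Markov's inequality, applied conditionally on $G^{(x)}$, together with
\eqref{eq:schur} give
\begin{equation}\label{eq:ld}
 \abs{Z_x}\prec N^{-1}\nhs{G^{(x)}},\qquad
 \abs{G_{xy}}\prec N^{-1/2}\abs{G_{xx}}\,\norm{G^{(x)}e_y}\quad(y\ne x).
\end{equation}
Let $\Omega(\zeta):=\{\Lambda\le\lambda\}$, where $\lambda\in(0,1]$ is a constant with
$4\lambda\le\abs M$ on $\Sd$. By \eqref{eq:v} and Proposition~\ref{pro:stability}, on this event
$\ninf v\le C(\ninf d+\lambda\ninf v)$, with $C\sim1$ independent of $\lambda$. We fix
$\lambda\sim1$ so small that $C\lambda\le1/2$. Then $\ninf v\lesssim\ninf d$ on $\Omega(\zeta)$.

On $\Omega(\zeta)$ we also have $\abs{G_{xx}}\ge3\lambda$ and $\abs{G_{xy}/G_{xx}}\le1/3$ for
$y\ne x$. The last identity in \eqref{eq:schur} and the bound in \eqref{eq:perturbed} therefore
show that, on $\Omega(\zeta)$ and for $y\ne x$,
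\begin{equation}\label{eq:good}
 \abs{G_{xx}}\sim\abs{G^{(x)}_{yy}}\sim1,\qquad
 \norm{G^{(x)}e_y}\le2\sqrt N\,\Psi,\qquad
 \abs{d_x-Z_x}\lesssim\Psi^2\lesssim\frac1{N\Im\zeta}\le N^{-\gamma}.
\end{equation}
In particular $\nhs{G^{(x)}}\le2N\Psi$ there. Combining these bounds with \eqref{eq:ld}, we
obtain
\begin{equation}\label{eq:conditional}
 \mathbf 1_{\Omega(\zeta)}\,(\Lambda+\ninf d)\prec\mathbf 1_{\Omega(\zeta)}\,\Psi
 \lesssim(N\Im\zeta)^{-1/2}\le N^{-\gamma/2}.
\end{equation}
It remains to prove that $\Omega(\zeta)$ holds with overwhelming probability.

At $\zeta_0:=\Re\zeta+20\ii$ we have $\eta^2=(\abs{\zeta_0}-\Re\zeta_0)/2\ge4$. Thus $\norm G$
and $\norm{G^{(x)}}$ are at most $1/2$, and so is $\ninf M$ by \eqref{eq:f}. The first equation
in \eqref{eq:v} gives $\ninf v\le\ninf d/3$. Hence $\Lambda(\zeta_0)\prec N^{-1/2}$ by
\eqref{eq:perturbed} and \eqref{eq:ld}.

Now join $\zeta_0$ to $\zeta$ by $O(N^3)$ points $\zeta_0,\zeta_1,\dots,\zeta_k=\zeta$ on the
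vertical segment, with spacing at most $N^{-3}$. They all lie in $\Sd_\gamma$. By
\eqref{eq:conditional} and a union bound, with overwhelming probability
$\Lambda(\zeta_0)\le\lambda/2$ and no $\Lambda(\zeta_l)$ lies in $(\lambda/2,\lambda]$. The
$\zeta$-derivatives of $G_{xy}$ and $M_x$ are $O(N^2)$ on the segment, so consecutive values of
$\Lambda$ differ by $O(1/N)$. On this event, induction on $l$ gives
$\Lambda(\zeta)\le\lambda/2$ for large $N$.
\end{proof}

\begin{pro}[Averaged law]\label{pro:average}
Let $\phi=\phi(\zeta)\gtrsim1/N$ be deterministic, and suppose that $\Psi^2\prec\phi$ on a subset
of $\Sd_\gamma$. Then on that subset, for every deterministic $w\in\Cb^N$ with $\ninf w\le1$,
\[
 \Big|\frac1N\sum_xw_x(G_{xx}-M_x)\Big|\prec\phi.
\]
\end{pro}

\begin{proof}
The previous proof shows that \eqref{eq:good} holds with overwhelming probability. We solve the
second equation in \eqref{eq:v} for $v/M$ and use the symmetry of $B$. By
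Propositions~\ref{pro:stability} and \ref{pro:entry},
\[
 \Big|\frac1N\sum_xw_xv_x-\frac1N\sum_x\widetilde w_xZ_x\Big|
 \lesssim\max_x\abs{d_x-Z_x}+\Lambda(\Lambda+\ninf d)\prec\phi,
\]
where $\widetilde w:=M\,B^{-1}(Mw)$ is deterministic and $\ninf{\widetilde w}\lesssim1$.

We estimate $\sum_{i\le p}\widetilde w_iZ_i$ by Lemma~\ref{lem:bkz}, taking for $\xi_i$ the
$i$-th row of $X$. The vector $h_i$ depends only on $\xi_i$, and $G^{(i)}$ does not depend on
$\xi_i$. Hence $\E_iZ_i=0$. For $j\le p$ with $j\ne i$, the variable $Q_i(G^{(ij)})$ does not
depend on $\xi_j$. Since $Q_i$ is linear,
\[
 (1-\E_j)Z_i=(1-\E_j)\,Q_i\big(G^{(i)}-G^{(ij)}\big).
\]
By \eqref{eq:good}, and by \eqref{eq:rankone} for the minor,
\[
 \frac{\nhs{G^{(i)}}}N\prec\sqrt\phi,\qquad
 \frac{\nhs{G^{(i)}-G^{(ij)}}}N=\frac{\norm{G^{(i)}e_j}^2}{N\abs{G^{(i)}_{jj}}}\prec\phi.
\]
Both left-hand sides are always at most $1/\eta\lesssim N$, so the converse of
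\eqref{eq:markov} applies to them. Using Lemma~\ref{lem:forms} conditionally on all rows except
$\xi_i$, we conclude that
\[
 \nq{Z_i}\le C_{q,\eps}N^\eps\sqrt\phi,\qquad\nq{(1-\E_j)Z_i}\le C_{q,\eps}N^\eps\phi
\]
for all $q\ge2$ and $\eps>0$. Lemma~\ref{lem:bkz} with $Y_i=\widetilde w_iZ_i$ now gives
\[
 \Big\lVert\frac1N\sum_{i\le p}\widetilde w_iZ_i\Big\rVert_{L^q}
 \le C_{q,\eps}N^\eps\Big(\sqrt{\phi/N}+\phi\log N\Big).
\]
As $\phi\gtrsim1/N$, this average is $\prec\phi$ in absolute value by \eqref{eq:markov}. The sum
over $x>p$ is treated identically, with the columns of $X$ in place of its rows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $\kappa:=\min\{\delta/2,\eps_*/2,1/25\}$, and recall that $p\sim N$. It suffices to
consider large $p$, since the remaining values are covered by increasing $C_{\eps,D}$. Extend
$w\in\Cb^p$ by zeros to $\Cb^N$. If $\Psi^2\prec\phi$ on a deterministic set
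$U\subset\Sd_\gamma$, with $\phi$ as in Proposition~\ref{pro:average}, then \eqref{eq:transfer}
and Propositions~\ref{pro:entry} and \ref{pro:average} give
\begin{equation}\label{eq:master}
 \max_{i,j}\abs{R_{ij}-m_i\delta_{ij}}\prec\sqrt\phi,\qquad
 \Big|\frac1p\sum_{i\le p}w_i(R_{ii}-m_i)\Big|\prec\phi\qquad\text{on }U.
\end{equation}
For $\phi=(N\Im\zeta)^{-1}$ and for $\phi=N^{-1}$, these bounds even hold simultaneously for all
$\zeta\in U$. To see this, take a union bound over an $N^{-4}$-net of $U$ consisting of $O(N^8)$
points of $U$. The functions $R_{ij}$ and $m_i$ are $N^2$-Lipschitz on $\{\Im\zeta\ge1/N\}$.
Passing to the nearest point of the net thus changes the left-hand sides by $O(N^{-2})$, and it
changes $\phi$ by a factor of at most two. We apply \eqref{eq:master} three times.

\medskip
\noindent\textbf{Step 1: The bulk.} We have $\Db_{\mathrm{bulk}}\subset\Sd_\gamma$, and
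$\phi=(N\Im\zeta)^{-1}$ is admissible by Proposition~\ref{pro:entry}. This proves
\eqref{eq:bulk}.

\medskip
\noindent\textbf{Step 2: No eigenvalues away from $\Sigma$.} We claim that, with overwhelming
probability,
\begin{equation}\label{eq:nooutliers}
 XX^*\text{ has no eigenvalue in }\mathcal I:=\{E\in[0,11]:\dist(E,\Sigma)\ge\kappa\}.
\end{equation}
Let $E\in\mathcal I$ and $\zeta=E+\ii N^{-2/3}\in\Sd_{1/3}$. Since $\Re z\ge\sqrt\kappa$, we have
$\eta\sim N^{-2/3}$. Propositions~\ref{pro:stability} and \ref{pro:entry} give
$\Im M\lesssim\eta$ and $\Lambda\prec N^{-1/6}$. Therefore
\[
 \Psi^2\lesssim\frac{\eta+\Lambda}{N\eta}\prec N^{-1/2}.
\]
Moreover $\rho(\zeta)\le\kappa^{-2}N^{-2/3}$. Hence \eqref{eq:master} with $\phi=N^{-1/2}$ and
$w=1$ yields $p^{-1}\Im\Tr R(\zeta)\prec N^{-1/2}$. On the other hand, an eigenvalue within
distance $N^{-2/3}$ of $E$ would force $p^{-1}\Im\Tr R(\zeta)\ge\frac12N^{-1/3}$. So with
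overwhelming probability there is no such eigenvalue. Covering $\mathcal I$ by $O(N^{2/3})$ of
these intervals, with centers in $\mathcal I$, proves \eqref{eq:nooutliers}.

\medskip
\noindent\textbf{Step 3: Away from the support.} By the choice of $\kappa$,
\[
 \Db_{\mathrm{out}}\subset\Ob:=\{\zeta\in\Hb:\abs{\Re\zeta}\le10,\ \Im\zeta\le10,\
 \dist(\zeta,\Sigma)\ge2\kappa\}\subset\Sd.
\]
On the event \eqref{eq:nooutliers}, every $\zeta\in\Ob$ has distance at least $\kappa$ from zero
and from the spectrum of $XX^*$. Each eigenvalue $\tau$ of $H$ then satisfies
\[
 \kappa\le\abs{\tau^2-\zeta}\le\abs{\tau-z}\,(\abs{\tau-z}+2\abs z),
\]
so $\norm G\lesssim1$ and $\Psi^2\lesssim1/N$. Put $\gamma':=\min\{\eps,1\}/2$. Then
\eqref{eq:master} holds with $\phi=1/N$, simultaneously on $\Ob\cap\Sd_{\gamma'}$.

Finally, let $\zeta\in\Ob$ with $\Im\zeta<N^{-1+\gamma'}$. The vertical segment from $\zeta$ to
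$\Re\zeta+\ii N^{-1+\gamma'}$ lies in $\Ob$. On the event \eqref{eq:nooutliers}, the derivatives
of $R_{ij}$ and $m_i$ are bounded by $\kappa^{-2}$ along it. The estimates at the upper endpoint
therefore carry over to $\zeta$ with an additional error $O(N^{-1+\eps/2})$. This proves
\eqref{eq:out} and completes the proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{Appendix: Proof of the moment inequalities}

Burkholder's inequality \cite{Burk} states that a finite sequence of complex martingale
differences $\Delta_j$ satisfies $\nq{\sum_j\Delta_j}\le c_q\nq{(\sum_j\abs{\Delta_j}^2)^{1/2}}$
for $1<q<\infty$, where $c_q$ depends only on $q$. For $q\ge2$, the triangle inequality in
$L^{q/2}$ turns this into
\begin{equation}\label{eq:burkholder}
 \Big\lVert\sum_j\Delta_j\Big\rVert_{L^q}\le c_q\Big(\sum_j\nq{\Delta_j}^2\Big)^{1/2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:forms}]
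The entries $\chi_y$ of $h_x$ are independent and centered, with $\E\abs{\chi_y}^2=\sigma_{xy}$.
By (A) and (C), $\nq{\chi_y}\le C_qN^{-1/2}$ for every $q$. The first bound is thus a special
case of \eqref{eq:burkholder}. For the second, write $Q_x(K)=\sum_y\Delta_y$ with the martingale
differences
\[
 \Delta_y:=(\abs{\chi_y}^2-\sigma_{xy})K_{yy}+\bar\chi_y\sum_{u<y}K_{yu}\chi_u
 +\chi_y\sum_{u<y}K_{uy}\bar\chi_u.
\]
By independence and the first bound,
$\nq{\Delta_y}^2\le C_qN^{-2}\sum_{u\le y}(\abs{K_{yu}}^2+\abs{K_{uy}}^2)$. Now apply
\eqref{eq:burkholder} again.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bkz}]
We follow the proof of \cite[Theorem~4]{BKZ}, with \eqref{eq:burkholder} in place of the bounded
differences inequality. By adding constant $\xi_i$ and vanishing $Y_i$, we may assume that
$k=2^r$. For a set $J$ of indices let $\E_J:=\prod_{j\in J}\E_j$. These operators commute and
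are contractions on $L^q$. If $J=\{j_1,\dots,j_s\}$ does not contain $i$, then
\[
 (1-\E_J)Y_i=\sum_{t=1}^s\E_{j_1}\cdots\E_{j_{t-1}}(1-\E_{j_t})Y_i.
\]
Read in reverse order, the summands are martingale differences of $L^q$ norm at most $\beta$.
Hence
\begin{equation}\label{eq:block}
 \nq{(1-\E_J)Y_i}\le c_q\,\beta\sqrt{\abs J}.
\end{equation}

For $0\le l\le r$, divide $\{1,\dots,k\}$ into consecutive blocks of length $2^l$. Let $I_l(i)$
be the block containing $i$, and put $Y_i^l:=\E_{I_l(i)\setminus\{i\}}Y_i$. Since $Y_i^0=Y_i$,
\begin{equation}\label{eq:telescope}
 \sum_iY_i=\sum_iY_i^r+\sum_{l=0}^{r-1}\sum_i\big(Y_i^l-Y_i^{l+1}\big).
\end{equation}
The variable $Y_i^r$ is centered and depends only on $\xi_i$. By \eqref{eq:burkholder}, the
first sum on the right has $L^q$ norm at most $c_q\alpha\sqrt k$.

Now fix a block $I$ of length $2^l$ with $l<r$, and let $J$ be the other half of the block of
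length $2^{l+1}$ containing $I$. For $i\in I$,
\[
 Y_i^l-Y_i^{l+1}=\E_{I\setminus\{i\}}(1-\E_J)Y_i.
\]
By \eqref{eq:block}, this has $L^q$ norm at most $c_q\beta\,2^{l/2}$. It does not depend on
$\xi_j$ for $j\in I\setminus\{i\}$, and it is annihilated by $\E_i$. Conditionally on
$(\xi_j)_{j\notin I}$, these $2^l$ variables are therefore independent and centered, so they
form a martingale difference sequence. By \eqref{eq:burkholder},
\[
 \Big\lVert\sum_{i\in I}\big(Y_i^l-Y_i^{l+1}\big)\Big\rVert_{L^q}\le c_q^2\,\beta\,2^l.
\]
There are $k/2^l$ such blocks on each of the $r$ levels. The double sum in \eqref{eq:telescope}
thus has $L^q$ norm at most $c_q^2\beta kr$, and the lemma follows.
\end{proof}

\end{document}
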